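\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\V}{{\mathbb V}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[CSC metrics on ruled manifolds and the Bogomolov inequality]
{K\"ahler metrics of constant scalar curvature on ruled manifolds and the Bogomolov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a holomorphic vector bundle over a projective surface. We prove that if $P(E)$ has a K\"ahler metric of constant scalar curvature in some Hodge class, then $E$ satisfies the Bogomolov inequality, and that equality forces $E$ to be projectively flat and the metric to be locally a product. There is no restriction on the surface, the rank or the class. We also obtain an inequality and a rigidity theorem over bases of any dimension with nef canonical bundle.
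\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank $r\ge 2$ over a projective manifold $S$ of dimension $d$. Let $\pi\colon M=P(E)\to S$ be the ruled manifold of its one-dimensional quotients, and put $n=d+r-1$. We omit pull-backs from the notation and write $\xi=c_1(\cO(1))-c_1(E)/r$. Up to scale, every Hodge (i.e.\ rational K\"ahler) class on $M$ has the form
$$\Omega=\xi+\omega,$$
where $\omega$ is a Hodge class on $S$. We ask what the existence of a constant scalar curvature (CSC) K\"ahler metric in $\Omega$ says about $E$.

Over a curve the answer is complete: a CSC metric exists if and only if $E$ is polystable, and it is then locally a product. Following work of Burns--de Bartolomeis \cite{BdB}, Fujiki \cite{fujiki} and LeBrun \cite{LeB}, Apostolov and T{\o}nnesen-Friedman \cite{AT} proved this in rank two and conjectured it in all ranks. The conjecture was established in \cite{ACGT}; see \cite{AK,JY} for extremal metrics. The answer does not involve the K\"ahler class.

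For $d\ge2$ the picture is much less complete. Apart from constructions with large symmetry groups, such as \cite{KS,ACGT3}, the known relations between $E$ and CSC metrics concern {\it adiabatic} classes $\xi+k\omega$, $k\gg0$. In such classes, Ross and Thomas \cite{RT} showed that semistability of $E$ is necessary. Hong \cite{hong} showed that stability is sufficient when the base is CSC and $M$ has no holomorphic vector fields. Strictly semistable bundles are studied in \cite{KR,OS}. The recent Yau--Tian--Donaldson theorems \cite{BJ,DZ,Tru} apply to every Hodge class, but they are formulated in terms of degenerations of $M$ and do not translate into conditions on $E$.

Outside the adiabatic range, semistability is in fact not necessary. In Section~\ref{remarks} we give a CSC ruled manifold over a surface whose bundle is unstable for every polarization. Our main result is that the basic numerical consequence of semistability nevertheless survives in every Hodge class, together with its equality case.

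Recall that the {\it discriminant} of $E$ is $\Delta(E)=2r\,c_2(E)-(r-1)c_1(E)^2$. We call $E$ {\it projectively flat} if $P(E)$ is a flat $PU(r)$-bundle. Such a bundle is polystable for every polarization and has $\Delta(E)=0$.

\begin{thm}\label{surface}
Let $E$ be a holomorphic vector bundle of any rank over any projective surface $S$. If some Hodge class on $P(E)$ contains a CSC K\"ahler metric, then
$$\Delta(E)\ge 0 .$$
If $\Delta(E)=0$, then the Hodge class $\xi+\omega$ contains a CSC K\"ahler metric if and only if $E$ is projectively flat and $\omega$ contains a CSC K\"ahler metric. In this case every CSC metric in $\xi+\omega$ is locally the product of a Fubini--Study metric and a CSC metric on $S$.
\end{thm}

This reduces the existence problem in all Hodge classes to the one on the base, for all bundles over surfaces with $\Delta\le0$. The obstruction is topological: if $\Delta(E)<0$, no holomorphic structure on $E$ yields a CSC metric in a Hodge class.

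In higher dimensions we prove the following.

\begin{thm}\label{general}
Let $d\ge2$, and suppose that $K_S+r\omega\equiv sH$ for an ample class $H$ and a number $s\ge0$. {\rm(}This can be arranged for every $\omega$ if $K_S$ is nef.{\rm)} If the Hodge class $\Omega=\xi+\omega$ contains a CSC K\"ahler metric, then
\begin{equation}\label{ineq}
n\,\frac{H\cdot\Omega^{n-1}}{\Omega^n}\ \ge\ d\,\frac{H^d}{\omega\cdot H^{d-1}} .
\end{equation}
Equality holds if and only if $\omega$ is proportional to $H$ and $E$ is projectively flat. In this case the metric is locally the product of a Fubini--Study metric and a CSC metric on $S$.
\end{thm}

\begin{rem}
Put $s_j=\pi_*\xi^{r-1+j}$, so that $s_1=0$, $s_2=-\Delta(E)/2r$ and
\begin{equation}\label{segre}
\Omega^n=\sum_{j=0}^d\binom{n}{d-j}s_j\cdot\omega^{d-j}.
\end{equation}
When $c_1(S)$ is a multiple of $\omega$ we can take $H=\omega$, and \eqref{ineq} becomes
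$$-\sum_{j\ge2}j\binom{n}{d-j}s_j\cdot\omega^{d-j}\ge0 .$$
The first term is a positive multiple of $\Delta(E)\cdot\omega^{d-2}$. For $\Omega=-K_M/r$ this inequality also follows from the semistability of the tangent bundle of a K\"ahler--Einstein manifold \cite{kobayashi}, applied to $T_{M/S}\subset T_M$.
\end{rem}

Over a curve one always has $\xi^r=0$, that is, the rational Chern classes of $E\otimes(\det E)^{-1/r}$ vanish. With this condition as a hypothesis, the statement conjectured in \cite{AT} extends to higher dimensions.

\begin{cor}\label{rigid}
Let $d\ge2$, and suppose that either $c_1(S)=0$ in real cohomology, or $S$ has Picard number one and $K_S$ is ample. Suppose that $\xi^r=0$ in $H^{2r}(M,\mathbb Q)$. Then the following are equivalent: some Hodge class on $M$ contains a CSC K\"ahler metric; every Hodge class does; $E$ is polystable. All these metrics are locally products.
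\end{cor}

In rank two and Picard number one, no condition on the Chern classes is needed to obtain semistability.

\begin{thm}\label{ranktwo}
Let $E$ have rank two, let $S$ have Picard number one, and suppose that $K_S+2\omega$ is nef. If the Hodge class $\xi+\omega$ contains a CSC K\"ahler metric, then $E$ is semistable.
\end{thm}

As in \cite{RT}, we test stability with degenerations coming from the Harder--Narasimhan filtration of $E$. In a general class these degenerations are not ample, and their invariants are not given by Chern numbers. We therefore use the valuative form of K-stability \cite{DL,BJ2} and estimate the invariants instead of computing them.

For Theorem~\ref{surface} we bound the failure of Riemann--Roch and make a non-linear choice of weights. The use of the Hodge index theorem resembles the proof of the Bogomolov inequality for tilt-stable objects \cite{BMT}. Small classes over uniruled surfaces require, in addition, Lichnerowicz's argument with flat coefficients. For Theorem~\ref{general} we use an Okounkov body version of the Le Potier--Simpson estimate \cite[\S3.3]{HL}, and we truncate the degeneration at a level where one of its two terms vanishes.

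\section{Two lemmas}\label{lemmas}

For a torsion-free sheaf $G$ put
$$\mu(G)=\frac{c_1(G)}{\rk G}-\frac{c_1(E)}{r},\qquad \delta(G)=\frac{\Delta(G)}{(\rk G)^2}.$$
Let $\eta=K_S+r\omega$, so that $K_M=\eta-r\Omega$. We write $\partial_\alpha$ for the derivative of a function of $\Omega$ in the direction $\alpha$, and we set $\kappa_\alpha=\partial_\alpha\log\Omega^n=n\,\alpha\cdot\Omega^{n-1}/\Omega^n$. For divisible $k$ we have $H^0(M,k\Omega)=H^0(S,S^kE\otimes N_k)$, where $N_k$ is a line bundle of class $k(\omega-c_1(E)/r)$.

Consider a filtration $0=F_0\subset\dots\subset F_l=E$ by saturated subsheaves, $l\ge2$, with quotients $G_i$ of rank $r_i$. Give the $G_i$ rational weights $\lambda_1>\dots>\lambda_l$ with $\sum r_i\lambda_i=0$. Let $F^y\subset S^kE$ be the saturated subsheaf generically spanned by the monomials of weight $\ge y$.

A section of $k\Omega$ lies in $F^y\otimes N_k$ if and only if its order for a certain divisorial valuation $v$ is at least $y-k\lambda_l$. This valuation is monomial at the generic point of $P(G_l)\subset M$, so its log discrepancy is
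$$A=\sum r_i(\lambda_i-\lambda_l)=-r\lambda_l .$$
For $y\ge\lambda_l$ put
$$V(y)=\lim_{k\to\infty}\frac{n!}{k^n}\,h^0(F^{ky}\otimes N_k),\qquad \varrho=-dV,\qquad W=\int y\,d\varrho .$$
The function $V$ is the volume of a divisor class on a blow-up of $M$ which depends linearly on $(\Omega,y)$. It is therefore locally Lipschitz, and $C^1$ where it is positive \cite{BFJ}. The measure $\varrho$ is absolutely continuous and has mass $\Omega^n$. Its support is an interval with left endpoint $\lambda_l$.

\begin{lemma}\label{test}
If the Hodge class $\Omega$ contains a CSC K\"ahler metric, then for all $c>\lambda_l$
$$\beta(c):=-r\int_{\lambda_l}^c y\,d\varrho+\int_{\lambda_l}^c(\partial_\eta V-\kappa_\eta V)\,dy\ \ge\ 0 .$$
In particular $\beta(\infty)=\partial_\eta W-(r+\kappa_\eta)W\ge0$.
\end{lemma}

\begin{proof}
We may assume that $c$ is rational and, after rescaling the weights, that $v=\ord_D$ for a prime divisor $D$ over $M$. Put $c'=c-\lambda_l$ and $U(x)=\vol(\Omega-xD)=V(x+\lambda_l)$.

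Choose a smooth compactified test configuration $\mathcal M$ dominating $M\times\C P^1$, with simple normal crossing central fibre $\sum b_jD_j$, such that $v$ occurs among the valuations $v_j=b_j^{-1}\ord_{D_j}|_{\C(M)}$. Let $\mathcal L=\Omega+\sum b_jc_jD_j$, where $c_j=1$ if $v_j=v$, $c_j=1+c'$ if $v_j$ is trivial, and $c_j=2+c'$ otherwise. This is a big model in the sense of \cite{Li}.

On a CSC polarized manifold, the non-Archimedean K-energy of every big model is non-negative. This is contained in \cite{BJ}. It also follows from K-semistability \cite{Do} and Trusiani's regularization theorem \cite{Tru}. By Li's formula \cite{Li}, this energy is a positive multiple of
$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\vol(\mathcal L+\varepsilon\mathcal K)-\kappa_{K_M}\vol(\mathcal L),$$
where $\mathcal K=K_M+\sum b_jA(v_j)D_j$ is the relative log canonical class. Decomposing sections under the $\C^\times$-action gives, for small $\varepsilon$,
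$$\frac{\vol(\mathcal L+\varepsilon\mathcal K)}{n+1}=(1+\varepsilon A)(\Omega+\varepsilon K_M)^n+\int_0^{c'-\varepsilon A}\vol(\Omega+\varepsilon K_M-xD)\,dx .$$
Hence
$$A\big(U(0)-U(c')\big)+\int_0^{c'}(\partial_{K_M}U-\kappa_{K_M}U)\,dx\ge0 .$$
Now substitute $K_M=\eta-r\Omega$. By homogeneity $\partial_\Omega U=nU-xU'$, and $\kappa_\Omega=n$. Since $A-rx=-r(x+\lambda_l)$, the left-hand side equals $\beta(c)$. The last assertion follows from $\int_{\lambda_l}^\infty V\,dy=W-\lambda_l\Omega^n$.
\end{proof}

Say that $E$ is {\it numerically projectively flat} if it has a filtration by subbundles whose quotients $G_i$ are projectively flat and satisfy $\mu(G_i)=0$. By \cite[Theorem IV.4.1]{Nak}, this holds if $E$ is semistable for an ample class $H$ and $\Delta(E)\cdot H^{d-2}=0$. For a semistable bundle on a curve it holds by \cite{NS}.

\begin{lemma}\label{flat}
Let $E$ be numerically projectively flat. Then $\xi+\omega$ contains a CSC K\"ahler metric if and only if $E$ is projectively flat and $\omega$ contains a CSC K\"ahler metric. Every such metric is then locally the product of a Fubini--Study metric and a CSC metric on $S$.
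\end{lemma}

\begin{proof}
The `if' part is given by the local product metrics. Conversely, suppose that $\xi+\omega$ contains a CSC metric.

The filtration degenerates $M$ to $P(\bigoplus G_i)$ through a smooth ample test configuration. On its compactification the normalized tautological class satisfies $\xi^r=0$, so the Donaldson--Futaki invariant vanishes. By K-polystability \cite{BDL}, the test configuration is a product. The resulting isomorphism $M\cong P(\bigoplus G_i)$ preserves the class $\omega$, and hence maps fibres to fibres. Thus $P(E)$ is the pull-back of a flat $PU(r)$-bundle by an automorphism of $S$, and $E$ is projectively flat.

Let $\theta\in\xi$ be the closed fibrewise Fubini--Study form of the flat structure. For K\"ahler forms $\sigma\in\omega$, the K-energy of $\theta+\sigma$ is a fixed positive multiple of the K-energy of $\sigma$. By \cite{BDL}, the K-energy of $M$ is coercive with respect to Aubin's functional $J$ modulo $\Aut_0(M)$.

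An element $g\in\Aut_0(M)$ covers some $\bar g\in\Aut_0(S)$. Two projectively flat Hermitian metrics on $E$ with the same determinant differ by a parallel endomorphism. So, in flat trivializations, $g^*\theta-\theta$ has a potential which depends only on the fibre variable. With the usual volume normalizations, $J(g^*(\theta+\sigma))$ is then the sum of $J(\bar g^*\sigma)$ and a non-negative fibre term. It follows that the K-energy of $S$ is coercive modulo $\Aut_0(S)$, and $\omega$ contains a CSC metric by \cite{CC}. The last assertion follows from the uniqueness of CSC metrics up to automorphisms \cite{BB}.
\end{proof}

\section{Proof of Theorem~\ref{surface}}\label{pfsurface}

Suppose that $\Omega$ contains a CSC metric and that $\Delta(E)\le0$. We shall show that $E$ is numerically projectively flat. This implies $\Delta(E)=0$, and the theorem then follows from Lemma~\ref{flat}.

We use Bogomolov's instability theorem \cite[Theorem 7.3.3]{HL}: a bundle with $\Delta<0$ on a surface has a subsheaf whose averaged first Chern class exceeds that of the bundle by a class in the positive cone. In particular, a bundle has $\Delta\ge0$ if it is semistable on an irreducible general member of a non-trivial base point free linear system.

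\begin{lemma}\label{mmp}
There is a birational morphism $\sigma\colon S\to S_0$ onto a smooth surface such that, up to a twist, $E=\sigma^*E_0$ for a bundle $E_0$. Moreover $\eta=\sigma^*\eta_0+Z$, where $\eta_0=\sigma_*\eta$ and $Z$ is effective and exceptional, and one of the following holds.
\begin{enumerate}
\item[(a)] $\eta_0$ is ample.
\item[(b)] $S_0=\C P^2$, and the degrees of the summands of $E_0$ on a general line differ by at most $2$.
\item[(c)] $S_0$ is geometrically ruled over a curve $\Sigma$, and up to a twist $E_0$ restricts to a general fibre as $\cO^r$ or as $\cO(1)\oplus\cO^{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $S_0=S$, and write $\omega_0=\sigma_*\omega$, which is ample. Suppose that $\eta_0=K_{S_0}+r\omega_0$ is not ample. By the cone theorem there is a curve $\Gamma\cong\C P^1$ with $\eta_0\cdot\Gamma\le0$ which is a $(-1)$-curve, a general line in $S_0=\C P^2$, or a general fibre of a geometric ruling.

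Write $E_0|_\Gamma=\bigoplus\cO(a_i)$ with $a_r$ smallest. The quotient $\cO(a_r)$ defines a curve in $M$ over the strict transform $\tilde\Gamma$ of $\Gamma$, and $\Omega$ is positive on it. This gives
$$\sum_i(a_i-a_r)<r\,\omega\cdot\tilde\Gamma\le r\,\omega_0\cdot\Gamma\le-K_{S_0}\cdot\Gamma .$$
For a line or a fibre we obtain (b) or (c). For a $(-1)$-curve all the $a_i$ are equal, so a twist of $E_0$ descends to the blow-down. We then contract $\Gamma$ and repeat. The divisor $Z$ stays effective because $\eta_0\cdot\Gamma\le0$.
\end{proof}

\subsection*{Case (a)}
It suffices to show that $E_0$ is $\eta_0$-semistable, since then $\Delta(E_0)=0$. Suppose that it is not. Write $\sigma^*\eta_0=sH$ with $s>0$ and $H\cdot\omega=1$.

The Harder--Narasimhan filtration of $E_0$ induces a saturated filtration of $E$. On a suitable blow-up $\tilde S$ of $S$ it becomes a filtration by subbundles. Let $G_i$ now denote the quotients on $\tilde S$, and put $\mu_i=\mu(G_i)$, $\delta_i=\delta(G_i)$ and $m_i=H\cdot\mu_i$.

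Let $C$ be a general curve in a high multiple of $\eta_0$. It avoids the centres of all the blow-ups, and the $G_i|_C$ are semistable by the Mehta--Ramanathan theorem. Hence $\delta_i\ge0$. Also $m_1>\dots>m_l>-1$, the last inequality because $\Omega$ is ample on $P(G_l|_C)$. Write $\langle\,\cdot\,\rangle$ for the average over $i$ with weights $r_i/r$. Additivity of the Chern character gives
\begin{equation}\label{means}
\langle\mu_i\rangle=0,\qquad \langle\mu_i^2-\delta_i\rangle=e,\qquad\text{where } e:=-\delta(E)\ge0 .
\end{equation}
For weights $\lambda_i$ as in Section~\ref{lemmas}, set
$$a=r\langle\lambda_i\mu_i\rangle,\qquad W_0=\omega\cdot a+\frac{r}{r+2}\langle\lambda_i(\mu_i^2-\delta_i)\rangle .$$

\begin{lemma}\label{defect}
We have $W\ge W_0$, $\ \partial_HW\le H\cdot a$, and $\partial_ZW\le0$.
\end{lemma}

\begin{proof}
The number $W$ is the limit of $n!\,k^{-n-1}w(k)$, where
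\begin{equation}\label{weight}
w(k)=k\lambda_l\,h^0(S^kE\otimes N_k)+\int_{k\lambda_l}^\infty h^0(F^y\otimes N_k)\,dy .
\end{equation}
We may compute this on $\tilde S$, where $F^y$ is filtered by the bundles $\bigotimes S^{k_i}G_i$.

Let $x_1,\dots,x_r$ be the Chern roots of the $G_i$, shifted by $-c_1(E)/r$, and let $\ell_1,\dots,\ell_r$ be the corresponding weights. If $h^0$ is replaced by $\chi$ in \eqref{weight}, Riemann--Roch shows that the limit is $r(r+1)/2$ times the mean of $(\sum p_j\ell_j)(\omega+\sum p_jx_j)^2$ over the simplex $\{p_j\ge0,\ \sum p_j=1\}$. Since $\sum\ell_j=0$ and $\sum x_j=0$, this equals
$$\omega\cdot\sum\ell_jx_j+\frac1{r+2}\sum\ell_jx_j^2=W_0 .$$

The Harder--Narasimhan slopes of $(F^y\otimes N_k)|_C$ are at least a positive constant times $k$, because $m_l>-1$. For large $k$ this has two consequences. First, $H^2(F^y\otimes N_k)=0$ by Serre duality. Since $S^kE\otimes N_k$ has no higher cohomology, we get
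$$W-W_0=\lim\frac{n!}{k^{n+1}}\int_{k\lambda_l}^\infty h^1(F^y\otimes N_k)\,dy\ \ge0 .$$
Second, $H^1(C,F^y\otimes N_k(jC))=0$ for $j\ge0$. So $h^1(F^y\otimes N_k(jC))$ is non-increasing in $j$, and $W-W_0$ is non-increasing in the direction $H$. This gives $\partial_HW\le\partial_HW_0=H\cdot a$.

For the last inequality we work on $S$. Let $\Gamma\cong\C P^1$ be a component of $Z$, and let $1\le j\le\varepsilon k$ with $\varepsilon$ small. The restriction of $S^kE\otimes N_k(j\Gamma)$ to $\Gamma$ is a sum of line bundles of one degree $q\ge0$. As $F^y$ is saturated,
$$h^0(F^y\otimes N_k(j\Gamma))-h^0(F^y\otimes N_k((j-1)\Gamma))\le(q+1)\rk F^y .$$
For $F^y=S^kE$ and large $k$ equality holds, by Fujita's vanishing theorem on $M$. The weights on a fibre of $S^kE$ sum to zero, which means that $k\lambda_l\rk S^kE+\int_{k\lambda_l}^\infty\rk F^y\,dy=0$. So each twist by $\Gamma$ does not increase \eqref{weight}, and $\partial_\Gamma W\le0$.
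\end{proof}

We now choose the weights. Put $R=(r+2)/2$ and
$$w_i=\frac1{R+m_i},\qquad \lambda_i=\langle w\rangle-w_i,\qquad \vartheta=R\langle w\rangle .$$
The $\lambda_i$ are decreasing and have mean zero. Strict convexity gives $\vartheta>1$, and $m_i>-1$ gives $\vartheta<R/(R-1)$, that is, $\vartheta>R(\vartheta-1)$. Moreover
$$H\cdot a=-r\langle w_im_i\rangle=r(\vartheta-1)>0 .$$

The classes $z_i=\mu_i-m_i\omega$ have mean zero and are orthogonal to $H$. So $z_i^2\le0$ by the Hodge index theorem. Since $\mu_i+R\omega=z_i+\omega/w_i$, we obtain
$$\langle w_i(\mu_i+R\omega)^2\rangle=\langle w_iz_i^2\rangle+\langle 1/w_i\rangle\,\omega^2\le R\,\omega^2 .$$
Together with \eqref{means} and $\delta_i\ge0$, this yields
\begin{align*}
\frac2r\,W_0&=\frac1R\Big(R^2\omega^2\langle w\rangle-\langle w_i(\mu_i+R\omega)^2\rangle+\langle w_i\delta_i\rangle+\langle w\rangle e\Big)\\
&\ge(\vartheta-1)\,\omega^2+\frac{\vartheta e}{R^2}\ \ge\ (\vartheta-1)\Big(\omega^2+\frac e{r+1}\Big).
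\end{align*}
The last step uses $e\ge0$ and $R\le r+1$. By \eqref{segre}, $\kappa_H=2/\big(\omega^2+e/(r+1)\big)$. Therefore
$$\kappa_HW_0\ge H\cdot a>0 .$$
Finally $\eta=sH+Z$ and $\kappa_Z\ge0$, so Lemma~\ref{defect} gives
$$\beta(\infty)\le s\,H\cdot a-(r+s\kappa_H)W_0\le-rW_0<0 .$$
This contradicts Lemma~\ref{test}.

\subsection*{Case (b)}
By the Matsushima--Lichnerowicz theorem, the linear part of $\Aut_0(M)$ is reductive. Hence so is its normal subgroup $\Aut(E_0)/\C^\times$, and the algebra $\End(E_0)$ is semisimple. The kernel of evaluation at a point is a nilpotent ideal, since the characteristic polynomial of an endomorphism is constant. So $\dim\End(E_0)\le r^2$.

Restriction to a general line shows that $\Hom(E_0,E_0(-3))=0$. By Serre duality and Riemann--Roch,
$$r^2-\Delta(E_0)=\chi(E_0^*\otimes E_0)\le\dim\End(E_0)\le r^2 .$$
As $\Delta(E_0)\le0$, the algebra $\End(E_0)$ is the full matrix algebra. Thus $E_0$ is a sum of $r$ copies of one line bundle.

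\subsection*{Case (c)}
Here we need Lichnerowicz's argument with flat coefficients.

\begin{lemma}\label{lich}
Let $F\subset E_0$ be a saturated subsheaf with quotient $Q$, and let $\V$ be a flat unitary bundle on $S_0$. If $M$ has a CSC K\"ahler metric and $\Hom(F,Q^{**}\otimes\bar\V)=0$, then $\Hom(Q,F\otimes\V)=0$.
\end{lemma}

\begin{proof}
Remove from $S_0$ a finite set containing the centres of $\sigma$ and the singular points of $Q$, and let $P\subset M$ be the part of $P(Q)$ over the complement. An element $\varphi\in\Hom(Q,F\otimes\V)$ is a $\V$-valued endomorphism of $E$, so it defines a vertical $\V$-valued holomorphic vector field $X$ on $M$. This field vanishes on $P$. Since $\varphi(F)=0$, its derivative at a point of $P$ takes values in $TP\otimes\V$.

Harmonic $\V$-valued $(0,1)$-forms are conjugate to holomorphic $\bar\V$-valued $1$-forms. The latter come from $S$, so they annihilate $X$. By Hodge theory, $X=\operatorname{grad}^{1,0}u$ for a smooth section $u$ of $\V$. Let $\mathcal D=\nabla^{0,1}\nabla^{0,1}$, so that $\mathcal Du=0$. In flat frames $\mathcal D^*\mathcal D$ is the usual scalar Lichnerowicz operator, which is real because the scalar curvature is constant. Hence $\mathcal D\bar u=0$, and $X'=\operatorname{grad}^{1,0}\bar u$ is holomorphic.

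Along $P$ we have $\bar\partial u=0$. So $u|_P$ comes from a holomorphic section of $\V$ on $S_0$, which is parallel. Thus $X'$ is orthogonal to $P$. The normal bundle of $P$ is $F^*\otimes\cO(1)$, so the normal component of $X'$ is an element of $\Hom(F,Q^{**}\otimes\bar\V)=0$. Therefore $X'$, and with it $du$, vanishes along $P$.

The derivative of $X$ at a point of $P$ is the mixed Hessian of $u$. As $du=0$ along $P$, its image is orthogonal to $P$. It is also tangent to $P$, so it is zero. In a flat frame, the real and imaginary parts of the components of $u$ are thus Killing potentials whose first and second derivatives vanish at a point. The corresponding Killing fields vanish identically. Hence $X=0$ and $\varphi=0$.
\end{proof}

Note also that if a bundle $\mathcal U$ on $\Sigma$ has non-negative degree, then $H^0(\mathcal U\otimes\V)\ne0$ for some flat unitary $\V$. Indeed, take a non-zero subsheaf of non-negative degree and smallest rank, and pass to a subsheaf of the same rank and degree zero. It is stable, hence flat unitary \cite{NS}, and we let $\V$ be its dual.

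Suppose first that $E_0$ is trivial on a general fibre of $f\colon S_0\to\Sigma$. If it were non-trivial on some fibre, it would have there a quotient $\cO(-j)$ with $j>0$. The corresponding elementary modification would be trivial on a general fibre and have discriminant $\Delta(E_0)-2rj<0$, contradicting Bogomolov's theorem. So $E_0=f^*E_\Sigma$.

If $E_\Sigma$ is not semistable, let $F$ be its maximal destabilizing subbundle and $Q$ the quotient. Then $Q^*\otimes F$ has positive degree, so $\Hom(Q,F\otimes\V)\neq0$ for some $\V$. But $\Hom(F,Q\otimes\bar\V)=0$ by comparison of slopes, which contradicts Lemma~\ref{lich}. So $E_\Sigma$ is semistable, and $E$ is numerically projectively flat.

Suppose next that the general splitting type is $\cO(1)\oplus\cO^{r-1}$. Let $F\subset E_0$ be the saturated rank one subsheaf restricting to $\cO(1)$, let $Q=E_0/F$, and put $\alpha=\mu(F)-\mu(Q)$. Since $Q$ is trivial on a general fibre, $\delta(Q)\ge\delta(Q^{**})\ge0$. The identity
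$$\delta(E_0)=\frac{r-1}r\,\delta(Q)-\frac{r-1}{r^2}\,\alpha^2$$
then gives $\alpha^2\ge r\,\delta(Q)$. The class $\alpha$ has degree one on the fibres. If $\Sigma$ has genus ${\bf g}$, Riemann--Roch on $S_0$ therefore reads
$$\chi(Q^*\otimes F)=(r-1)\big(2(1-{\bf g})+\alpha^2-\tfrac12\delta(Q^{**})\big)\ge2(r-1)(1-{\bf g}).$$
The bundle $f_*(Q^*\otimes F)$ has rank $2(r-1)$, and its Euler characteristic is at least $\chi(Q^*\otimes F)$. So its degree is non-negative, and $\Hom(Q,F\otimes f^*\V)\ne0$ for some flat unitary $\V$. On the other hand $\Hom(F,Q^{**}\otimes f^*\bar\V)=0$, by restriction to a general fibre. This contradicts Lemma~\ref{lich}, and the proof of Theorem~\ref{surface} is complete. \qed

\section{Proof of Theorem~\ref{general}}

Take the Harder--Narasimhan filtration of $E$ with respect to $H$, allowing $l=1$. Put
$$\lambda_i=\frac{\mu(G_i)\cdot H^{d-1}}{H^d},\qquad t=\frac{\omega\cdot H^{d-1}}{H^d}.$$
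Then \eqref{ineq} says that $\kappa_H\ge d/t$.

For large divisible $q$, choose general $H_1,\dots,H_{d-1}\in|qH|$ cutting out a smooth curve $C$, such that the $G_i$ are locally free near $C$ and semistable on $C$. Ampleness of $\Omega$ on $P(G_l|_C)$ gives $t+\lambda_l>0$. Fix a point $o\in C$ and a basis of $\bigoplus G_{i,o}$ adapted to the sum. Let $\Pi=\{p\in\mathbb R^r_{\ge0}:\sum p_j=1\}$, and let $\lambda(p)$ be the linear function on $\Pi$ defined by the weights of this basis.

To a non-zero section of $k\Omega$ we attach a vector $(\nu,kp)\in\mathbb N^d\times\mathbb N^r$ as follows.
\begin{itemize}
\item Take its leading term, in the graded piece of $S^kE\otimes N_k$ of the largest weight $y$ such that the section lies in $F^y\otimes N_k$.
\item Let $\nu_1,\dots,\nu_d$ be the successive orders of vanishing of this term along the flag $H_1\supset H_1\cap H_2\supset\dots\supset C\ni o$.
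\item What remains is a non-zero polynomial of degree $k$ in the chosen basis. Let $kp$ be its lexicographically smallest exponent. Note that $y=k\lambda(p)$.
\end{itemize}
This is a valuation with one-dimensional leaves. It defines an Okounkov body $\cP(\Omega)\subset\mathbb R^d\times\Pi$ of volume $\Omega^n/n!$. For $l\geq2$, the measure $\varrho$ is the push-forward under $\lambda(p)$ of $n!$ times Lebesgue measure on this body \cite{LM,BC}.

Let $\cP_p(\Omega)\subset\mathbb R^d$ be the slice over $p$, and let
$$T=\Big\{\nu\in\mathbb R^d_{\ge0}:\ q(\nu_1+\dots+\nu_{d-1})+\frac{\nu_d}{q^{d-1}H^d}\le1\Big\}.$$
This simplex has volume $|T|=H^d/d!$.

\begin{lemma}\label{slices}
For rational $\varepsilon>0$ we have
$$\cP_p(\Omega)\subset(t+\lambda(p))\,T,\qquad \cP_p(\Omega)+\varepsilon T\subset\cP_p(\Omega+\varepsilon H).$$
\end{lemma}

\begin{proof}
Tensor products and symmetric powers of semistable bundles on $C$ are semistable. So, after the first $d-1$ steps along the flag, the leading term gives a non-zero section of a semistable bundle on $C$ of slope
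$$\big(k(t+\lambda(p))-q(\nu_1+\dots+\nu_{d-1})\big)\,q^{d-1}H^d .$$
Its order of vanishing $\nu_d$ is at most this slope, which gives the first inclusion.

The same argument shows that the Okounkov body of $H$ for our flag is contained in $T$. It has volume $H^d/d!$, so it equals $T$. Multiplication by sections of multiples of $H$ now gives the second inclusion.
\end{proof}

\subsection*{The unstable case}
Suppose that $l\ge2$ and $\kappa_H\le d/t$. We shall derive a contradiction.

By Lemma~\ref{slices} and convexity, $\cP_p(\Omega+\varepsilon H)$ contains the dilate of $\cP_p(\Omega)$ by the factor $1+\varepsilon/(t+\lambda(p))$. Put $N(y)=\Omega^n-V(y)$. Integrating over $\{\lambda(p)<y\}$ and letting $\varepsilon\to0$, we get
\begin{equation}\label{key}
\partial_HN(y)\ge\int_{\lambda_l}^y\frac d{t+z}\,d\varrho(z).
\end{equation}
Let $g(y)=\int_{\lambda_l}^yz\,d\varrho(z)$. We have $z/(t+z)\le z/t$, with strict inequality for $z\ne0$. So \eqref{key} and $\kappa_H\le d/t$ give, for $y>\lambda_l$,
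\begin{equation}\label{key2}
\partial_HV-\kappa_HV=\kappa_HN-\partial_HN\le\frac dt\int_{\lambda_l}^y\frac z{t+z}\,d\varrho(z)<\frac d{t^2}\,g(y).
\end{equation}
For large $y$ the left-hand side is zero. Hence $g(\infty)>0$.

If $s=0$, then $\beta(\infty)=-rg(\infty)<0$, which contradicts Lemma~\ref{test}. Let $s>0$. The continuous function $g$ vanishes at $\lambda_l<0$, is non-increasing up to $0$ with $g(0)<0$, and is non-decreasing afterwards. So there is $c>0$ with $g(c)=0$ and $g\le0$ on $[\lambda_l,c]$. By \eqref{key2},
$$\beta(c)\le-r\,g(c)+\frac{sd}{t^2}\int_{\lambda_l}^cg(y)\,dy<0 .$$
This again contradicts Lemma~\ref{test}. Thus \eqref{ineq} holds strictly if $E$ is not $H$-semistable.

\subsection*{The semistable case}
Now $\lambda(p)=0$. Since $\Omega$ is ample, sections of $k\Omega$ restrict onto $S^kE_o$ for large $k$, so $\cP(\Omega)$ projects onto $\Pi$. By Lemma~\ref{slices}, the function $f(p)=(|\cP_p(\Omega)|/|T|)^{1/d}$ takes values in $(0,t]$ on the interior of $\Pi$. The Brunn--Minkowski inequality gives, for $\varepsilon\ge0$,
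\begin{equation}\label{BM}
(\Omega+\varepsilon H)^n\ge\binom ndH^d\int_\Pi(f+\varepsilon)^d\,dp ,
\end{equation}
with equality at $\varepsilon=0$. Here $dp$ is normalized to have mass one. Differentiating at $0$ gives $\kappa_H\ge d\int f^{d-1}/\int f^d\ge d/t$. This proves \eqref{ineq}.

Suppose that equality holds. Then $f=t$ almost everywhere, and the right-hand side of \eqref{BM} is $\binom ndH^d(t+\varepsilon)^d$. Expand the left-hand side by \eqref{segre} and let $\varepsilon\to\infty$. The coefficients of $\varepsilon^d$ and $\varepsilon^{d-1}$ on the two sides agree. Those of $\varepsilon^{d-2}$ give
$$\binom nd\binom d2\big(\omega^2\cdot H^{d-2}-t^2H^d\big)\ge\binom n{d-2}\frac{\Delta(E)\cdot H^{d-2}}{2r}.$$
The left-hand side is non-positive by the Hodge index theorem. The right-hand side is non-negative by the Bogomolov inequality for semistable bundles. So $\omega\equiv tH$ and $\Delta(E)\cdot H^{d-2}=0$. Then $E$ is numerically projectively flat, and Lemma~\ref{flat} applies.

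Conversely, if $E$ is projectively flat and $\omega\equiv tH$, then $s_j=0$ for $j\ge1$, and \eqref{segre} gives $\kappa_H=d/t$. \qed

\section{Proof of Corollary~\ref{rigid}}

For any Hodge class we may take $H=\omega$ in Theorem~\ref{general}. Since $\xi^r=0$, all $s_j$ with $j\ge1$ vanish, and \eqref{ineq} is an equality. So if some Hodge class contains a CSC metric, then the metric is locally a product and $E$ is projectively flat, hence polystable.

Conversely, a polystable bundle with $\Delta=0$ is projectively flat, by the Uhlenbeck--Yau theorem and the equality case of L\"ubke's inequality \cite{UY,kobayashi}. By the theorems of Aubin and Yau, every Hodge class on $S$ contains a K\"ahler--Einstein metric. So every Hodge class on $M$ contains a CSC metric. \qed

\section{Proof of Theorem~\ref{ranktwo}}

Let $H$ be ample on $S$, and write $\omega\equiv tH$ and $\eta\equiv sH$ with $s\ge0$. Suppose that $E$ has a saturated rank one subsheaf $F$ with $\mu(F)\equiv mH$, $m>0$. Then $E/F$ is the twist of an ideal sheaf $\mathcal I$ of codimension two, possibly trivial. Ampleness of $\Omega$ gives $t>m$.

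The prime divisor $D=P(E/F)\subset M$ has class $\xi-mH$. On $D$, the ideal $\mathcal I$ cuts out an effective Cartier divisor $B$, and $D|_D\equiv-2mH-B$. Take the weights $\pm\frac12$, so that $v=\ord_D$, and put $u=\frac12-y$.

The class $\Omega-D\equiv(t+m)H$ is nef and has volume zero. So $\varrho$ is supported on $[-\frac12,\frac12]$, and its density there is
$$\phi(y)=n\big(\Omega-(1-u)D\big)^d\cdot D=n\,\tau^d\,\psi(u/\tau),$$
where $\tau=t+m-2mu>0$ and $\psi(x)=(H-xB)^d\cdot D$. In the relevant range $H-xB$ is nef on $D$. Hence $\psi$ is non-increasing, and it is log-concave by the Khovanskii--Teissier inequalities.

As $y$ increases, $\tau$ increases and $x=u/\tau$ decreases. So $\phi$ is strictly increasing, which gives $W>0$. Moreover
$$h:=\partial_H\log\phi=\frac1\tau\Big(d-x\,\frac{\psi'(x)}{\psi(x)}\Big)$$
is non-increasing in $y$, and its mean with respect to $\varrho$ is $\kappa_H$. Therefore
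$$\beta(\infty)=s\int y\,(h-\kappa_H)\,d\varrho-2W<0 ,$$
which contradicts Lemma~\ref{test}. \qed

\section{Concluding remarks}\label{remarks}

(1) The inequalities in Theorems~\ref{surface} and~\ref{general} cannot be strengthened to semistability. Let $S=\Sigma\times\Sigma$, with fibre classes $f_1,f_2$, and put $H=N(f_1+f_2)$ and $H'=N(f_1-f_2)$. Given rational $\varepsilon,k>0$, choose $N$ divisible and the genus of $\Sigma$ such that $K_S\equiv kH$. Take $\omega=H$ and
$$E=\cO(\varepsilon H')\oplus\cO(-\varepsilon H')\oplus\cO(-\tfrac13\varepsilon^2H).$$
This bundle is unstable for every polarization of $S$.

The generalized Calabi construction of \cite{ACGT} reduces the extremal metric equation on $M$ to an equation on a triangle. That equation depends smoothly on $(\varepsilon,k)$ and does not involve $N$. At $\varepsilon=0$ it is solved by the Fubini--Study metric. The implicit function argument of \cite{ACGT} therefore gives an extremal metric for small $\varepsilon$ and $k$ near $3$.

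For a sum of line bundles, the Futaki invariant of the vector field with weights $\lambda_i$ is proportional to $\beta(\infty)$, and $W=W_0$. It vanishes for the weights $(1,-1,0)$ by symmetry. For the weights $(1,1,-2)$ we find
$$W=N^2\big(\tfrac8{15}\varepsilon^2+O(\varepsilon^4)\big),\qquad \partial_HW=\tfrac43N^2\varepsilon^2,\qquad\kappa_H=2+O(\varepsilon^2).$$
So $\beta(\infty)=(3+k)(\partial_HW-\kappa_HW)-3W$ vanishes at a rational number $k=3+O(\varepsilon^2)$. For this $k$, the extremal metric has constant scalar curvature.

(2) Lemma~\ref{lich} holds over a curve with the same proof, and it does not require the K\"ahler class to be rational. The argument of case (c) then gives a short proof of the fact, known from \cite{ACGT}, that a bundle over a curve is semistable if its projectivisation has a CSC K\"ahler metric.

(3) Some cases are not settled here. We have not treated irrational K\"ahler classes when $d\ge2$. For $d\ge3$, Theorem~\ref{general} does not cover classes for which $K_S+r\omega$ is neither ample nor zero, and \eqref{ineq} is sharp only when $\omega$ is proportional to $H$. In particular, we do not know whether the condition $\xi^r=0$ forces a CSC ruled manifold over an arbitrary base of dimension at least three to be locally a product.

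\end{document}
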